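\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Critical exponents for geometric\\ preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertices arrive one at a time at random sites in a $d$-dimensional region. Each is joined to an earlier vertex, chosen with probability proportional to its degree divided by the $s$th power of its distance. This model is known to pass from a scale-free phase to a stretched exponential phase at $s=d$. We determine how the degrees behave at the transition itself.

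At $s=d$ the limiting degree sequence is that of the Barab\'asi--Albert model, but the large degrees obey different laws. The maximum degree is $n^{1/3+o(1)}$, and for $0\le y<1/3$ there are $n^{(1-3y)^{2/3}+o(1)}$ vertices of degree at least $n^y$. The critical window has width $1/\log n$. We compute the degree exponents throughout the window, across which the exponent of the maximum degree passes from $1/2$ to $0$.

The limits are the same in every dimension, for every convex region, and for every continuous positive density of sites. For the degrees, this answers a question of Balister, Song, Riordan, Bollob\'as and Barab\'asi.
\end{abstract}

\section{Introduction}

Two mechanisms recur in models of growing networks. Under \emph{preferential attachment} \cite{ba}, a new vertex favours old vertices of high degree. The resulting Barab\'asi--Albert tree has a power-law degree sequence \cite{brst} and maximum degree of order $n^{1/2}$ \cite{mori}. Under \emph{geometric attachment}, vertices have locations and short edges are favoured, which limits the number of neighbours that any one vertex can collect.

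A basic model combining the two gives an old vertex of degree $k$ at distance $r$ the weight $kr^{-s}$. It was studied numerically by Manna and Sen \cite{ms}, by Xulvi-Brunet and Sokolov \cite{xs}, and, as a model of the internet, by Yook, Jeong and Barab\'asi \cite{yjb}. Related models were analysed by Flaxman, Frieze and Vera \cite{ffv} and by Jacob and M\"orters \cite{jm}.

In dimension $d$ there is a phase transition at $s=d$. For $s<d$, on a homogeneous space, Jordan \cite{j10} proved that the limiting degree sequence is the Barab\'asi--Albert one. For $s>d$, Jordan and Wade \cite{jw} proved a stretched exponential upper bound. Balister, Song, Riordan, Bollob\'as and Barab\'asi \cite{bsrbb} studied both phases further. Their analysis predicts a tail $\exp\{-Ak^{1-d/s}\}$ for $s>d$, and for $s<d$ a power law whose exponent depends on the region and on the density of sites. Dependence of this kind had been proved for bounded attractiveness functions in \cite{j13}. The paper \cite{bsrbb} closes by asking for the critical exponents of the transition.

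We know of no earlier theorem on the degrees at $s=d$. This value is of particular interest for modelling: Manna and Sen observed that it gives edge lengths a density proportional to $1/r$, as reported for the internet. It also falls between the existing methods. For $s<d$ a typical edge has length of order $1$, and for $s>d$ it has length of order $n^{-1/d}$. At $s=d$ all the scales in between contribute equally.

In this paper we find the critical exponents for the degrees, and their dependence on $s$ in the critical window. The critical graph resembles the Barab\'asi--Albert tree at bounded degrees, but its largest degree has exponent $1/3$, and no single power law describes its large degrees.

\section{The model and main results}

\subsection{Notation}

Let $d\in\N$, and let $S$ be either a compact convex subset of $\R^d$ with non-empty interior, or a flat $d$-dimensional torus. Write $\rho$ for the metric, $|\cdot|$ for volume, $\omega_d$ for the volume of the Euclidean unit ball, and $B(x;r):=\{y\in S:\rho(x,y)\le r\}$. Let $S_\zeta$ be the set of points of $S$ at distance at least $\zeta$ from the boundary; on the torus $S_\zeta=S$.

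The \emph{sites} $X_0,X_1,\ldots$ are independent with law $\mu(\ud x)=f(x)\,\ud x$. We assume throughout that $f$ is continuous and strictly positive on $S$.

\subsection{Geometric preferential attachment graph}

Fix $s>0$ and put $F(r):=r^{-s}/\omega_d$; the constant factor is only for later convenience. The graph $G_1$ is a single edge joining vertices $0$ and $1$. We obtain $G_{j+1}$ from $G_j$ by joining a new vertex $j+1$, at site $X_{j+1}$, to a random vertex $v_{j+1}\in\{0,\ldots,j\}$. Let $\deg_j(i)$ be the degree of $i$ in $G_j$, and let $\cF_j:=\sigma(G_j,X_0,\ldots,X_j)$. The attachment rule is
\[
\Pr[v_{j+1}=i\mid\cF_j,X_{j+1}]=\frac{\deg_j(i)F(\rho(X_i,X_{j+1}))}{D_j(X_{j+1})},
\qquad D_j(x):=\sum_{l=0}^j\deg_j(l)F(\rho(X_l,x)).
\]
Let $N_n(k)$ be the number of vertices of $G_n$ with degree at least $k$, and let $\Delta_n$ be the maximum degree of $G_n$.

\subsection{The critical point}

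\begin{theorem}\label{thm:crit}
Suppose that $s=d$.
\begin{itemize}
\item[(i)] For each fixed vertex $i$, almost surely,
\[
\lim_{n\to\infty}\frac{\log\Delta_n}{\log n}=\lim_{n\to\infty}\frac{\log\deg_n(i)}{\log n}=\frac13 .
\]
\item[(ii)] For each $y\in[0,1/3)$, almost surely,
\[
\lim_{n\to\infty}\frac{\log N_n(n^y)}{\log n}=(1-3y)^{2/3}.
\]
\item[(iii)] For each $k\in\N$, almost surely, $n^{-1}N_n(k)\to\frac{2}{k(k+1)}$.
\item[(iv)] For each $b\in(0,1)$, $\Pr[\rho(X_n,X_{v_n})>n^{-b/d}]\to b$.
\end{itemize}
\end{theorem}

The limit in (iii) is the Barab\'asi--Albert degree sequence. Extrapolating it to $k=n^y$ would give the exponent $1-2y$, and (ii) shows that this is too large for every $y\in(0,1/3)$.

\begin{remark}
Maximising $py+(1-3y)^{2/3}$ over $y$, we obtain from (i) and (ii) that for $p\ge2$, almost surely,
\[
\sum_{i=0}^n\deg_n(i)^p=n^{\frac p3+\frac{4}{3p^2}+o(1)} .
\]
\end{remark}

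\subsection{The critical window}

Now let $s=s_n$ depend on the final size of the graph, so that all $n$ steps in the construction of $G_n$ use the exponent $s_n$. The proportions of vertices of bounded degree do not depend on how $s_n$ approaches $d$.

\begin{theorem}\label{thm:ba}
Suppose that $s_n\to d$. Then for each $k\in\N$ and $\eps>0$,
\[
\Pr\left[\left|n^{-1}N_n(k)-\tfrac{2}{k(k+1)}\right|>\eps\right]=O(n^{-2}).
\]
\end{theorem}

The large degrees do depend on it. For $b\in[0,1]$ and real $\lambda\ne0$, define
\begin{equation}\label{Y}
Y_\lambda(b):=\frac1\lambda\log\left(1+\frac\lambda2\int_b^1\sqrt{\frac{1-\re^{-\lambda x}}{1-\re^{-\lambda}}}\,\ud x\right),
\end{equation}
and set
\[
Y_{-\infty}(b):=\frac{1-b}{2},\qquad Y_0(b):=\frac{1-b^{3/2}}{3},\qquad Y_\infty(b):=0 .
\]
The next result says that a vertex born at time $n^b$ has degree about $n^{Y_\lambda(b)}$. Write $b_i:=\log(i\vee1)/\log n$.

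\begin{theorem}\label{thm:window}
Suppose that $s_n\to d$ and $(s_n/d-1)\log n\to\lambda\in[-\infty,\infty]$. Let $\eps,\zeta>0$.
\begin{itemize}
\item[(i)] With probability $1-O(n^{-2})$, $\deg_n(i)\le n^{Y_\lambda(b_i)+\eps}$ for all $i\le n$.
\item[(ii)] Uniformly in $i\le n$,
\[
\Pr\big[X_i\in S_\zeta,\ \deg_n(i)<n^{Y_\lambda(b_i)-\eps}\big]=O((\log n)^{-2}).
\]
\item[(iii)] In probability, $\log\Delta_n/\log n\to Y_\lambda(0)$. If $\lambda<\infty$, then for each $b\in(0,1]$, $\log N_n(n^{Y_\lambda(b)})/\log n\to b$ in probability.
\end{itemize}
\end{theorem}

Taking the square root in \eqref{Y} as a new variable gives the exponent of the maximum degree in the form
\[
Y_\lambda(0)=\frac1\lambda\log\int_0^1\frac{\ud x}{1-(1-\re^{-\lambda})x^2}.
\]
This tends to $1/2$, $1/3$ and $0$ as $\lambda$ tends to $-\infty$, $0$ and $\infty$ respectively.

\begin{remark}
Since $s_n$ may approach $d$ arbitrarily slowly, a diagonal argument gives results for fixed $s$. For every $\eps>0$,
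\begin{gather*}
\lim_{s\to d}\limsup_{n\to\infty}\Pr\left[\left|n^{-1}N_n(k)-\tfrac{2}{k(k+1)}\right|>\eps\right]=0,\\
\lim_{s\uparrow d}\limsup_{n\to\infty}\Pr\left[\left|\tfrac{\log\Delta_n}{\log n}-\tfrac12\right|>\eps\right]=0,
\qquad
\lim_{s\downarrow d}\limsup_{n\to\infty}\Pr\left[\tfrac{\log\Delta_n}{\log n}>\eps\right]=0 .
\end{gather*}
Thus the degree sequence is continuous at the transition, while the exponent of the maximum degree is discontinuous from both sides.
\end{remark}

\begin{remark}
We identify exponents only, and the factor $n^{o(1)}$ in $\Delta_n$ remains open. Our proofs also use the continuity of $f$, which is not assumed in \cite{jw}.
\end{remark}

Section \ref{sec:prelim} contains deterministic estimates. Theorem \ref{thm:ba} and Theorem \ref{thm:crit}(iii), (iv) are proved in Section \ref{sec:bounded}, and the remaining results in Section \ref{sec:large}.

\section{Preliminaries to the proofs}\label{sec:prelim}

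Rescaling space does not change the graph, so we assume that $S$ has diameter $1$. In all the proofs $n\to\infty$ and $\alpha:=s_n/d-1\to0$, and inequalities are asserted for large $n$. The letters $c,C$ denote positive constants that depend only on $S$ and $f$. Terms $o(1)$ are bounded by deterministic null sequences, uniformly in the points, vertices and times under consideration.

\subsection{Geometry and averaging operators}

Put $a(x,r):=|B(x;r)|/(\omega_dr^d)$.

\begin{lemma}\label{lem:geo}
There is $\delta_S>0$ such that the following hold for $x,y\in S$, $0<r'\le r\le1$ and $\eps\in(0,1]$.
\begin{itemize}
\item[(i)] $\delta_S\le a(x,r)\le1$, and $|a(x,r)-a(y,r)|\le C\rho(x,y)/r$.
\item[(ii)] If $y\in B(x;r)$, then $|B(x;r)\cap B(y;r')|\ge c(r')^d$.
\item[(iii)] $|\{z\in B(x;r):a(z,\eps r)<1\}|\le C\eps r^d$.
\end{itemize}
\end{lemma}

\begin{proof}
On the torus, $a(x,r)$ is independent of $x$ and equals $1$ for small $r$, which gives (i) and (iii).

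Suppose that $S$ is convex and contains a Euclidean ball of radius $r_0$. The convex set $B(x;r)$ contains $x+r(S-x)$, and hence a Euclidean ball of radius $rr_0$. So $a(x,r)\ge r_0^d$. For $\eps<r_0$, shrink $B(x;r)$ by the factor $1-\eps/r_0$ towards the centre of this ball. By convexity, every point $z$ of the image has $a(z,\eps r)=1$. This proves (iii). The last bound in (i) follows by considering the symmetric difference of two Euclidean balls.

In both cases, the intersection in (ii) contains $B(z;r'/2)$, where $z$ lies on a shortest path from $y$ to $x$, at distance $\min\{r'/2,\rho(x,y)\}$ from $y$.
\end{proof}

For $q\ge1$ define the truncation $F_q(x,y):=F(\rho(x,y)\vee q^{-1/d})$. For a measure $\nu$ on $S$ and $w\ge0$, let
\[
A_w\nu(x):=\omega_d^{-1}\re^w\,\nu\big(B(x;\re^{-w/d})\big).
\]
For a function $g$, $A_wg$ means $A_w$ applied to $g(x)\,\ud x$. Let $\chi$ be the measure on $[0,\infty)$ with a unit atom at $0$ and density $(1+\alpha)\re^{\alpha w}$ on $(0,\infty)$. Direct integration gives
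\begin{equation}\label{mixture}
\int_SF_q(x,y)\,\nu(\ud y)=\int_{[0,\log q]}A_w\nu(x)\,\chi(\ud w).
\end{equation}
The total weight of this mixture is
\[
\Phi(q):=\chi[0,\log q]=1+(1+\alpha)\int_0^{\log q}\re^{\alpha w}\,\ud w .
\]
When $s=d$, $\Phi(q)=1+\log q$.

Let $t=t_n\to\infty$ be an arbitrary sequence, and put $\kappa:=|\alpha|+1/\log t$, so that $\kappa\to0$. The function $\re^{\alpha w}$ is within a factor $\re$ of its maximum over $[0,\log t]$ on a subinterval of length $1/\kappa$. Hence
\begin{equation}\label{diffuse}
1\vee t^\alpha\le C\kappa\Phi(t),\qquad \chi(I)\le C\kappa(1+|I|)\Phi(t)\quad\text{for intervals }I\subseteq[0,\log t].
\end{equation}
In words, no single length scale carries a noticeable part of the weight. Define
\[
K_qg(x):=\frac1{\Phi(t)}\int_SF_q(x,y)g(y)\,\mu(\ud y),\qquad K:=K_t .
\]
These operators are symmetric with respect to $\mu$ and increase with $q$. Inequalities between operators refer to their kernels. By \eqref{mixture}, Lemma \ref{lem:geo}(i) and \eqref{diffuse},
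\begin{equation}\label{mass}
c\,\frac{\Phi(q)}{\Phi(t)}\le K_q1\le C\,\frac{\Phi(q)}{\Phi(t)},
\qquad K_q\1_{B(x;q^{-1/d})}(x)\le C\kappa\quad\text{for }q\le t .
\end{equation}

\begin{lemma}\label{lem:kernel}
\begin{itemize}
\item[(i)] $\int F_t(x,z)F_t(z,y)\,\mu(\ud z)\le C\Phi(t)F_t(x,y)$. In particular, $K^2\le CK$.
\item[(ii)] There is a non-negative kernel $H$ with $H1\ge c$, $K^2\ge H$ and $K^4\ge H$.
\end{itemize}
\end{lemma}

\begin{proof}
One of $\rho(x,z)$ and $\rho(z,y)$ is at least $\rho(x,y)/2$. So the integrand in (i) is at most $2^sF_t(x,y)(F_t(x,z)+F_t(z,y))$, and (i) follows from \eqref{mass}.

By Lemma \ref{lem:geo}(ii), $A_wA_{w'}\ge cA_w$ when $w'\ge w$. Choose $q$ with $\Phi(q)=\Phi(t)/2$. Keeping only $w'>\log q$ in the mixture for $K$, we get $K_qK\ge cK_q$. Hence $K^k\ge K_qK^{k-1}\ge c^{k-1}K_q$, and we take $H$ to be a small constant multiple of $K_q$.
\end{proof}

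The next lemma allows us to discard very short edges, however unevenly the degrees are distributed.

\begin{lemma}\label{lem:short}
Suppose that $t'>t$ and $\Phi(t')\sim\Phi(t)$. For a finite non-zero measure $\nu$ on $S$, put $D^q(x):=\int F_q(x,z)\,\nu(\ud z)$. Then $K(1-D^t/D^{t'})=o(1)$, uniformly on $S$ and in $\nu$.
\end{lemma}

\begin{proof}
Let $0\le w\le w'\le w''-d$. The corresponding radii $r=\re^{-w/d}$, $r'$, $r''$ satisfy $r\ge r'\ge2r''$. With $0/0=0$, Fubini's theorem gives
\[
\int_{B(x;r)}\frac{\nu(B(y;r''))}{\nu(B(y;r'))}\,\ud y
\le\omega_d(r'')^d\int_{B(x;2r)}\frac{\nu(\ud z)}{\nu(B(z;r'/2))}\le C(r'')^d(r/r')^d .
\]
For the last step, cover $B(x;2r)$ by $C(r/r')^d$ sets of diameter at most $r'/2$; each contributes at most $1$ to the integral. Thus $A_w(A_{w''}\nu/A_{w'}\nu)\le C$.

Define $\eta>0$ by $\Phi(t')=(1+\eta^2)\Phi(t)$. Choose $I=[w_0,\log t-d]$ with $\chi(I)=\eta\Phi(t)$, which is possible by \eqref{diffuse}. By \eqref{mixture} and Jensen's inequality,
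\[
1-\frac{D^t}{D^{t'}}\le\frac1{\chi(I)^2}\int_I\int_{\log t}^{\log t'}\frac{A_{w''}\nu}{A_{w'}\nu}\,\chi(\ud w'')\,\chi(\ud w').
\]
So $A_w(1-D^t/D^{t'})\le C\eta$ for $w\le w_0$. For $w\in(w_0,\log t]$ the same quantity is at most $1$, and these $w$ have $\chi$-measure $(\eta+O(\kappa))\Phi(t)$. Integrating over $w$ completes the proof.
\end{proof}

\subsection{An approximate equilibrium}

We shall see that the mean degree near a point evolves, in logarithmic time $\tau$, approximately according to
\begin{equation}\label{flow}
\partial_\tau\log U=1/U-1+K(1/KU).
\end{equation}
This is a continuum form of the equation used for finite spaces in \cite{j13}. On the torus with constant $f$, $U=2$ is an equilibrium. In general the boundary disturbs the equilibrium, and to bound the maximum degree we must show that this never helps a vertex.

\begin{lemma}\label{lem:eq}
There is a measurable $u^*:S\to[1,2]$ such that, uniformly on $S$ and in $q\in[1,t]$,
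\begin{align}
1/u^*+K(1/Ku^*)&=1+o(1),\label{eq1}\\
K_q(1/Ku^*)&\le\frac{\Phi(q)}{2\Phi(t)}+o(1).\label{eq2}
\end{align}
For fixed $\zeta>0$, \eqref{eq2} holds with equality on $S_\zeta$. Moreover,
\begin{equation}\label{eq3}
K(1/K1)\le1+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $w(\beta)$, $\beta\in[0,1]$, be the quantile function of $\chi/\Phi(t)$ on $[0,\log t]$, and put $r(\beta):=\re^{-w(\beta)/d}$. Then
\[
K_qg=\int_0^{\Phi(q)/\Phi(t)}A_{w(\beta)}(fg)\,\ud\beta .
\]
A \emph{profile} is a measurable function $a:[0,1]\to[\delta_S,1]$. The profile of $x\in S$ is $a_x(\beta):=a(x,r(\beta))=A_{w(\beta)}1(x)$. Write $a^\beta$ for the profile equal to $a$ on $[0,\beta]$ and to $1$ on $(\beta,1]$.

Fix $x$, and give pairs $(\beta,y)$ the measure $\ud\beta\,A_{w(\beta)}(x,\ud y)$. We claim that outside a set of pairs of measure $o(1)$,
\begin{equation}\label{good}
f(y)=f(x)+o(1),\qquad\int_0^1|a_y-a_x^\beta|=o(1).
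\end{equation}
Put $\ell:=\kappa^{-1/2}$. Discard the pairs with $w(\beta)<\ell$ or with $a(y,\re^{-\ell/d}r(\beta))<1$. They have measure $o(1)$ by \eqref{diffuse} and Lemma \ref{lem:geo}(iii). For any other pair, $\rho(x,y)\le\re^{-\ell/d}$, which gives the first part of \eqref{good}. If $w(\beta')\ge w(\beta)+\ell$, then $a_y(\beta')=1$. If $w(\beta')\le w(\beta)-\ell$, then $|a_y(\beta')-a_x(\beta')|\le C\re^{-\ell/d}$ by Lemma \ref{lem:geo}(i). The remaining $\beta'$ have measure $O(\kappa\ell)$. This proves the claim.

For a profile $a$, solve the following system in $\beta$:
\[
I'=aP,\qquad P'=-\frac{(1-a)IP^2}{E^2+(1-\beta)^2P^2},\qquad I(0)=0,\quad P(0)=2,
\]
where $E:=I+(1-\beta)P$. Put $J(\beta):=\int_0^\beta a/E$. Since $E'=(a-1)P+(1-\beta)P'$,
\[
\Big(\frac1P+J+\frac{1-\beta}E\Big)'=-P'\Big(\frac1{P^2}+\frac{(1-\beta)^2}{E^2}\Big)-\frac{(1-a)I}{E^2}=0 .
\]
Therefore
\begin{equation}\label{conserved}
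1/P+J+(1-\beta)/E=1 .
\end{equation}
As long as $P\ge1$, we have $P\le2$, $\delta_S\beta\le I\le2\beta$ and $\delta_S\le E\le2$, and then \eqref{conserved} gives $1/P\le1-\delta_S/2$. So the solution exists on all of $[0,1]$ and obeys these bounds. From $P,E\le2$, the definition of $J$, and \eqref{conserved},
\begin{equation}\label{J}
\frac12\int_0^\beta a\le J(\beta)\le\frac\beta2 .
\end{equation}
We show dependence on the profile by a subscript. On the region just described the system is Lipschitz in $(I,P,a)$. By Gronwall's inequality, $P_a(1)$ and $I_a(1)$ are therefore Lipschitz functions of $a$ in the integral norm. It is also immediate from the system that
\[
P_{a^\beta}(1)=P_a(\beta),\qquad I_{a^\beta}(1)=E_a(\beta).
\]

Define $u^*(x):=P_{a_x}(1)$. For pairs satisfying \eqref{good} we have $u^*(y)=P_{a_x}(\beta)+o(1)$, so
\[
Ku^*(x)=f(x)\int_0^1a_xP_{a_x}+o(1)=f(x)I_{a_x}(1)+o(1).
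\]
This holds at every point of $S$. Applying it at $y$, we get $f(y)/Ku^*(y)=1/E_{a_x}(\beta)+o(1)$ for pairs satisfying \eqref{good}. Hence
\[
K_q(1/Ku^*)(x)=J_{a_x}\big(\Phi(q)/\Phi(t)\big)+o(1).
\]
Now \eqref{eq1} follows from \eqref{conserved} at $\beta=1$, and \eqref{eq2} follows from \eqref{J}. For $x\in S_\zeta$, \eqref{diffuse} gives $\int_0^1(1-a_x)=o(1)$, so \eqref{J} gives equality. Finally, $u^*\le2$ implies $K(1/K1)\le2K(1/Ku^*)$, which yields \eqref{eq3}.
\end{proof}

\subsection{Coarse-graining the graph}\label{sec:cells}

Let $R=R_n\to\infty$. Partition $S$ into the Voronoi \emph{cells} of a maximal $(tR)^{-1/d}$-separated set, breaking ties in a fixed way. Each cell $Q$ has diameter at most $2(tR)^{-1/d}$, and $c\le tR\,\mu(Q)\le C$. For $q\le t$, moving $x$ or $y$ within a cell changes $F_q(x,y)$ by a factor $1+o(1)$. In particular, for any $g\ge0$, $Kg$ is constant on each cell up to such a factor.

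Let $\nu_j:=\sum_{i\le j}\deg_j(i)\delta_{X_i}$. Define
\[
u_j(x):=\frac{\nu_j(Q)}{j\mu(Q)}\quad(x\in Q),\qquad
\hat D_j:=\frac{D_j}{j\Phi(t)},\qquad
\hat D^q_j(x):=\frac{\int F_q(x,z)\,\nu_j(\ud z)}{j\Phi(t)} .
\]
Then $\int u_j\,\ud\mu=2$, and
\begin{equation}\label{coarse}
\hat D_j\ge\hat D_j^q=(1+o(1))K_qu_j\qquad(q\le t).
\end{equation}
Define the \emph{rate} $\psi_j(i)$ of vertex $i$ by
\[
\Pr[v_{j+1}=i\mid\cF_j]=\psi_j(i)\,\frac{\deg_j(i)}j,\qquad\text{that is,}\qquad
\psi_j(i)=j\int\frac{F(\rho(X_i,x))}{D_j(x)}\,\mu(\ud x).
\]
In the Barab\'asi--Albert tree every rate equals $1/2$. The last integrand is at most $1/\deg_j(i)$. Using this bound on $B(X_i;q^{-1/d})$ gives, for every $q\ge1$,
\begin{equation}\label{rate}
K_q(1/\hat D_j)(X_i)\le\psi_j(i)\le K_q(1/\hat D_j)(X_i)+\frac{Cj}{q\deg_j(i)} .
\end{equation}
We also record that
\begin{equation}\label{drift}
\Exp[\nu_{j+1}(Q)-\nu_j(Q)\mid\cF_j]=\mu(Q)+\frac1j\sum_{i\le j:\,X_i\in Q}\deg_j(i)\psi_j(i).
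\end{equation}

\section{Proofs for bounded degrees and edge lengths}\label{sec:bounded}

We use a logarithmic Lyapunov function, a variant of the one in \cite{j13}, to show that $u_j$ is close to $2$ on most of $S$. Write $\|g\|_1:=\int|g|\,\ud\mu$.

\begin{proof}[Proof of Theorem \ref{thm:ba}]
Choose $R\to\infty$ with $R\le\log n$ and $\alpha\log R\to0$. Put $t:=n/R^2$, $t':=nR$ and $m:=\lceil n/\sqrt R\rceil$, and consider times $j\in[m,n]$. Since $\kappa\log(t'/t)\to0$, \eqref{diffuse} implies $\Phi(t')\sim\Phi(t)$.

We have $\hat D_j=\hat D_j^{t'}$ outside the balls of radius $(t')^{-1/d}$ about the sites, and these balls have total measure $O(1/R)$. Integrate the conclusion of Lemma \ref{lem:short}, using the symmetry of $K$ and $K1\ge c$. Together with \eqref{coarse}, this gives
\begin{equation}\label{DKu}
\|1-Ku_j/\hat D_j\|_1=o(1).
\end{equation}

Let $S'$ be the union of the cells $Q$ that contain at least $m\mu(Q)/2$ of $X_1,\ldots,X_m$. As $m\mu(Q)\ge c\sqrt R$, Chebyshev's inequality gives $\Exp\mu(S\setminus S')=O(R^{-1/2})$. Moving one site changes $\mu(S')$ by $O(R/n)$. By the bounded differences inequality, $\mu(S\setminus S')\le R^{-1/4}$ with probability $1-O(n^{-2})$. Condition on $\cF_m$ and suppose that this holds. Put
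\[
V_j:=\int_{S'}\log(2/u_j)\,\ud\mu .
\]
Then $V_m\le\log4$ and $|V_{j+1}-V_j|\le C/m$. Also $V_j\ge\int_{S'}(1-u_j/2)\,\ud\mu\ge-o(1)$. Since $\nu_j(Q)\ge c\sqrt R$ for $Q\subseteq S'$, \eqref{rate} and \eqref{drift} yield
\begin{equation}\label{Vdrift}
j\,\Exp[V_{j+1}-V_j\mid\cF_j]\le1-(1-o(1))\int_{S'}\big(1/u_j+K(1/\hat D_j)\big)\,\ud\mu .
\end{equation}
The inequality $x\ge1+\log x$ shows that $\int_{S'}u_j^{-1}\,\ud\mu\ge(\mu(S')+V_j)/2$. For the other term, symmetry, the Cauchy--Schwarz inequality and \eqref{DKu} give
\[
\int_{S'}K(1/\hat D_j)\,\ud\mu\cdot\int\frac{Ku_j}{K1}\,\ud\mu
\ge\bigg(\int\sqrt{\frac{K\1_{S'}}{K1}\cdot\frac{Ku_j}{\hat D_j}}\;\ud\mu\bigg)^2=1-o(1).
\]
The second factor on the left equals $\int u_jK(1/K1)\,\ud\mu$, which is at most $2+o(1)$ by \eqref{eq3}. So the right-hand side of \eqref{Vdrift} is at most $-V_j/3+o(1)$.

By the Azuma--Hoeffding inequality, with probability $1-O(n^{-2})$ the martingale part of $V_j-V_m$ is at most $n^{-1/4}$ in absolute value for all $j\in[m,n]$. Suppose that this holds too. Subtracting the martingale part from $V_j$ leaves a sequence with $\tilde V_{j+1}\le(1-\frac1{3j})\tilde V_j+o(1/j)$. Hence $V_j\le C(m/j)^{1/3}+o(1)$.

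From now on let $nR^{-1/4}\le j\le n$, so that $V_j=o(1)$. Since $(\sqrt x-1)^2\le x-1-\log x$,
\[
\int_{S'}\big(\sqrt{u_j/2}-1\big)^2\,\ud\mu\le V_j+\mu(S\setminus S')=o(1).
\]
It follows that $\|u_j-2\|_1=2\|(2-u_j)^+\|_1=o(1)$. By \eqref{DKu},
\begin{equation}\label{Dlim}
\hat D_j-2K1\to0\quad\text{in $\mu$-measure, uniformly in $j$.}
\end{equation}
The function $K(1/K1)$ has integral $1$, so \eqref{eq3} implies $\|K(1/K1)-1\|_1=o(1)$. Applying $K$ to the bounded function $\min\{1/\hat D_j,1/(2K1)\}$, we deduce that $\|(\frac12-K(1/\hat D_j))^+\|_1=o(1)$. Thus, by \eqref{rate},
\[
\sum_{i\le j}\frac{\deg_j(i)}j\big(\tfrac12-\psi_j(i)\big)^+\le\int\big(\tfrac12-K(1/\hat D_j)\big)^+u_j\,\ud\mu+o(1)=o(1).
\]
The left-hand side is the total variation distance between the conditional law of $v_{j+1}$ and the law $(\deg_j(i)/2j)_{i\le j}$. Consequently, for fixed $k\ge1$,
\[
\Exp[N_{j+1}(k+1)-N_j(k+1)\mid\cF_j]=\frac k{2j}\big(N_j(k)-N_j(k+1)\big)+o(1).
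\]

Let $g_k$ be the piecewise linear function on $[0,1]$ with $g_k(0)=0$ and $g_k(j/n)=N_j(k)/n$ for $1\le j\le n$. It is $2$-Lipschitz. With probability $1-O(n^{-2})$, the martingale parts of any fixed finite number of the sequences $N_j(k)$ stay below $n^{3/4}$ in absolute value. Along any sequence of outcomes for which all the above events hold, every subsequential uniform limit satisfies
\[
g_1(x)=x,\qquad g_{k+1}(x)=\frac k2\int_0^x\frac{g_k(z)-g_{k+1}(z)}z\,\ud z .
\]
Hence $(x^{k/2}g_{k+1})'=\frac k2x^{k/2-1}g_k$, and induction gives $g_k(x)=2x/(k(k+1))$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(iii) and (iv)]
Part (iii) follows from Theorem \ref{thm:ba} and the Borel--Cantelli lemma.

For (iv), keep the notation above, with $j=n-1$ and $q=n^b$. Given $\cF_j$, the event has probability $\int(\hat D_j^q-g)/\hat D_j\,\ud\mu$, where $g(x)$ is the contribution to $\hat D_j^q(x)$ of the sites in $B(x;q^{-1/d})$. By \eqref{mass}, $\|g\|_1=o(1)$. With high probability, \eqref{Dlim} holds and $\|\hat D^q_j-2K_q1\|_1=o(1)$. In the interior of $S$, \eqref{mixture} gives $K_q1\to bf$ and $K1\to f$ pointwise. So the integrand, which lies in $[0,1]$, tends to $b$ in measure.
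\end{proof}

\section{Proofs for large degrees}\label{sec:large}

We first explain the exponent $1/3$, taking $s=d$ and $f$ constant. At most points, $D_j\approx2fj\log j$. A vertex of degree $k$ already wins most arrivals in a ball of volume about $k/j$, so extra degree gains it almost nothing there. (This saturation also underlies the results for $s>d$ in \cite{jw,bsrbb}.) The scales outside the ball carry a fraction $\log(j/k)/\log j$ of the weight. With $j=n^\theta$ and $k=n^y$, this suggests
\[
\frac{\ud y}{\ud\theta}=\frac12\cdot\frac{\theta-y}\theta,
\]
and the solution from the origin is $y=\theta/3$.

The difficulty is that we need the value of $D_j$ on shrinking neighbourhoods of the largest vertices, about which Section \ref{sec:bounded} says nothing. A large vertex also depresses the degrees of the vertices around it, and this in turn favours other vertices nearby. We control this feedback by a pointwise stability estimate for \eqref{flow}, valid even when $U$ has very large peaks.

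\subsection{Pointwise stability of the mean-field equation}

\begin{lemma}\label{lem:stable}
For each $n$ let $(U_\tau)_{0\le\tau\le\tau_n}$ be functions on $S$ that are constant on cells, and continuous and piecewise $C^1$ in $\tau$. Suppose that, uniformly,
\begin{equation}\label{approxflow}
U\ge1-o(1),\qquad\partial_\tau\log U=1/U-1+K(1/KU)+o(1).
\end{equation}
There are constants $\gamma\in(0,1)$ and $M<\infty$, and for each $\eps>0$ a constant $T_\eps$, otherwise depending only on $S$ and $f$, such that the following hold for large $n$.
\begin{itemize}
\item[(i)] $K(1/KU_\tau)\le\gamma$ on $S$ for all $\tau\in[1,\tau_n]$.
\item[(ii)] If $x\in S$, $\sigma,\tau\in[0,\tau_n]$ and $\tau-\sigma\ge T_\eps+M\log(1+KU_\sigma(x))$, then
\[
|KU_\tau(x)-Ku^*(x)|\le\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\Psi_\tau:=K(1/KU_\tau)$. By \eqref{mass}, $\Psi\le C_0$ for a constant $C_0$. So $|\partial_\tau\log U|\le C$, and both $U$ and $\Psi$ change by bounded factors in unit time. We claim that
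\[
U_\tau\ge1+c\Psi_\tau-o(1)\qquad(\tau\ge1).
\]
This is clear where $U_\tau\ge1+C_0$. At any other point $U$ is bounded on $[\tau-1,\tau]$, and the claim follows by integrating $\partial_\sigma(\re^\sigma(U_\sigma-1))=\re^\sigma(U_\sigma\Psi_\sigma+o(1))$ over this interval.

By the Cauchy--Schwarz inequality and Lemma \ref{lem:kernel}(i),
\[
K\Psi=K^2(1/KU)\ge(K^21)^2/K^3U\ge c/KU .
\]
Applying $K$ to the claim gives $KU_\tau\ge K1+c/KU_\tau-o(1)$. Considering separately the points where $KU_\tau\le2K1$, we see that $KU_\tau\ge(1+c')K1$ everywhere, for a constant $c'>0$. Now (i) follows from \eqref{eq3}.

(ii) Put $M:=2/(1-\gamma)$. By (i), $\partial_\tau U\le1-U/M$ after time $1$. Hence, for all $\tau'\ge\sigma$,
\[
U_{\tau'}\le M+C\re^{-(\tau'-\sigma)/M}U_\sigma .
\]
Let $T$ be a large fixed integer, and suppose that $\tau-T\ge\sigma$. We work on the interval $[\tau-T,\tau]$. There the truncation $\bar U:=U\wedge M$ satisfies
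\[
0\le U-\bar U\le g:=C\re^{-(\tau-T-\sigma)/M}U_\sigma .
\]
Let $z:=u^*/U-1$, so that $|z|\le2$ and $Uz=u^*-U$. From \eqref{approxflow} and \eqref{eq1},
\begin{equation}\label{zeq}
\partial_\tau z=-\frac1U\left(z+u^*K\Big(\frac{K(Uz)}{KU\cdot Ku^*}\Big)\right)+o(1).
\end{equation}
Define the time-dependent positive operator
\[
\Pi\phi:=(1-\eta)\,u^*K\Big(\frac{K(\bar U\phi)}{K\bar U\cdot Ku^*}\Big).
\]
By \eqref{eq1}, $u^*K(1/Ku^*)=u^*-1+o(1)\le1+o(1)$, so we can choose $\eta=o(1)$ such that $\Pi1\le1$. Also $cK^2\le\Pi\le CK^2$. Replacing $U$ by $\bar U$ changes $1/U$ by at most $Cg$, and changes $K(Uz)/KU$ by at most $CKg$. Since $K^2\le CK$, \eqref{zeq} becomes
\begin{equation}\label{linear}
\partial_\tau z=-\bar U^{-1}(z+\Pi z)+e,\qquad|e|\le C(g+Kg)+o(1).
\end{equation}

We regard \eqref{linear} as a linear equation with given coefficients. The propagator of its homogeneous part is $W(\tau_1,\tau_2)=\sum_{k\ge0}(-1)^kW_k(\tau_1,\tau_2)$, where $W_0(\tau_1,\tau_2)$ is multiplication by $\exp\{-\int_{\tau_1}^{\tau_2}\bar U_\xi^{-1}\ud\xi\}$ and
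\[
W_{k+1}(\tau_1,\tau_2):=\int_{\tau_1}^{\tau_2}W_0(\xi,\tau_2)\,\bar U_\xi^{-1}\,\Pi_\xi\,W_k(\tau_1,\xi)\,\ud\xi .
\]
Each $W_k$ is positive. Induction on the partial sums, using $\Pi1\le1$, gives $\sum_kW_k1\le1$. By Lemma \ref{lem:kernel}(i), $W_k\le(CT)^kK/k!$ for $k\ge1$.

If $\tau_2-\tau_1=1$, then $W_1\ge cK^2\ge cH$ and $W_2\ge cK^4\ge cH$, by Lemma \ref{lem:kernel}(ii). These two terms have opposite signs in $W$, so their common part cancels, as in the zero--two law of \cite{os}. Therefore $W(\tau_1,\tau_1+1)$ has norm at most $1-c$ on bounded functions. Duhamel's formula for \eqref{linear} now gives
\[
|z_\tau|\le2(1-c)^T+C_T(g+Kg)+o(1),
\]
where $C_T$ may depend on $T$. Hence
\[
|KU_\tau-Ku^*|=|K(U_\tau z_\tau)|\le MK|z_\tau|+2Kg\le C(1-c)^T+C_TKg+o(1).
\]
Under the hypothesis of (ii), $Kg(x)\le C\re^{(T-T_\eps)/M}$. It remains to choose first $T$ and then $T_\eps\ge T$ sufficiently large.
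\end{proof}

\subsection{Comparing the graph with the mean-field equation}

Put $L:=\log n$. We continue the process with exponent $s_n$ up to time $n^2$.

Let $\xi_j\in[0,1]$ be adapted. Over a deterministic time interval put $Z:=\sum\xi_{j+1}$ and $\Lambda:=\sum\Exp[\xi_{j+1}\mid\cF_j]$. For $\vartheta\in(0,1]$ we have $\re^{\pm\vartheta\xi}\le1\pm\vartheta\xi+\vartheta^2\xi$, so $\Exp\exp\{\pm\vartheta(Z-\Lambda)-\vartheta^2\Lambda\}\le1$. Thus
\begin{equation}\label{conc}
\Pr[|Z-\Lambda|>\vartheta\Lambda+x]\le2\re^{-\vartheta x}.
\end{equation}

To each integer $m\in[L^7,n]$ we attach the parameters
\[
t:=m/L^6,\qquad R:=L,\qquad m':=\lceil m\re^{\sqrt L}\rceil,\qquad t':=Lm',
\]
together with the corresponding operators, cells and functions $u_j$ of Section \ref{sec:prelim}. The cells have measure of order $L^5/m$. Let $\cG$ be the event that $|Z-\Lambda|\le\Lambda/L+L^3$ for every time interval in $[1,n^2]$, and for each of the sequences
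\[
\1\{X_{j+1}\in Q\},\qquad\1\{X_{v_{j+1}}\in Q\},\qquad\frac{L^4\,\1\{v_{j+1}=i\}}{\deg_j(i)+L^4}\quad(j\ge i).
\]
Here $Q$ ranges over the cells for all $m$, and $i\le n$. There are polynomially many conditions, so \eqref{conc} gives $\Pr[\cG]=1-O(n^{-2})$.

On $\cG$, the third family of sequences gives, for $i\le n$ and $i\vee1\le j_1\le j_2\le n^2$,
\begin{equation}\label{upper}
\log\frac{\deg_{j_2}(i)+L^4}{\deg_{j_1}(i)+L^4}\le\Big(1+\frac1L\Big)\sum_{j=j_1}^{j_2-1}\frac{\psi_j(i)}j+\frac1L .
\end{equation}
Also on $\cG$, each cell $Q$ contains $(1+o(1))j\mu(Q)$ sites at each time $j\in[m,n^2]$. By \eqref{coarse} and \eqref{mass},
\begin{equation}\label{Dlower}
u_j\ge1-o(1),\qquad\hat D_j\ge\hat D_j^t\ge c .
\end{equation}

In the rest of this subsection we assume that $\lambda<\infty$. Put $\varphi_\lambda(x):=\int_0^x\re^{\lambda w}\,\ud w$ for real $\lambda$, and $\varphi_{-\infty}(x):=1$. The formula for $\Phi$ shows that
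\begin{equation}\label{phi}
\frac{\Phi(n^x)}{\Phi(n^\theta)}\to\frac{\varphi_\lambda(x)}{\varphi_\lambda(\theta)},\quad\text{locally uniformly in }x,\theta>0 .
\end{equation}
(When $\lambda=-\infty$, $\Phi(n^x)\sim1/|\alpha|$ for each $x>0$.) Fix $\delta\in(0,1)$. All estimates below are uniform in $m\in[n^\delta,n]$, since the earlier lemmas apply to any sequence of such $m$. By \eqref{phi}, $\Phi(t')\sim\Phi(t)$.

\begin{lemma}\label{lem:fluid}
On $\cG$, for $m\le j\le2m'$ and all $i\le j$,
\begin{equation}\label{psi}
\psi_j(i)=K(1/Ku_j)(X_i)+o(1).
\end{equation}
Moreover, there is a family $(U_\tau)_{0\le\tau\le\sqrt L}$ satisfying the hypotheses of Lemma \ref{lem:stable} such that $u_j=(1+o(1))U_{\log(j/m)}$ for $m\le j<m'$.
\end{lemma}

\begin{proof}
Apply \eqref{rate} with $q=t'$. Since $(K_{t'}-K)1=o(1)$ and $\hat D_j\ge c$, we get $\psi_j(i)=K(1/\hat D_j)(X_i)+o(1)$. Next, $\hat D_j=\hat D_j^{t'}$ outside $B:=\bigcup_{l\le j}B(X_l;(t')^{-1/d})$. By the counts of sites in cells,
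\[
K\1_B(x)\le\frac C{t'\Phi(t)}\sum_{l\le j}F_t(x,X_l)\le\frac{Cj}{t'}=o(1).
\]
So we may replace $\hat D_j$ by $\hat D^{t'}_j$. By Lemma \ref{lem:short} and \eqref{Dlower} we may then replace it by $\hat D_j^t$, and by \eqref{coarse} we may replace that by $Ku_j$. This proves \eqref{psi}.

Put $j_0:=m$ and $j_{k+1}:=\lceil(1+1/L)j_k\rceil$, stopping once $m'$ is passed. By \eqref{drift} and \eqref{psi}, the compensator of $\nu_j(Q)$ over $[j_k,j_{k+1}]$ is
\[
\sum_{j=j_k}^{j_{k+1}-1}\frac{\nu_j(Q)}j\big(1/u_j+K(1/Ku_j)+o(1)\big),
\]
with the functions evaluated at any point of $Q$. This is at least $(j_{k+1}-j_k)\mu(Q)\ge cL^4$, and at most $C\nu_{j_{k+1}}(Q)/L$. By the lower bound, on $\cG$ the actual increment equals the compensator times $1+O(1/L)$. By the upper bound, $\nu_j(Q)$ and $u_j$ vary by a factor $1+O(1/L)$ over the interval. Therefore
\[
\frac{\log u_{j_{k+1}}-\log u_{j_k}}{\log j_{k+1}-\log j_k}=1/u_{j_k}-1+K(1/Ku_{j_k})+o(1).
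\]
Set $U_{\log(j_k/m)}:=u_{j_k}$, and interpolate $\log U$ linearly in $\tau$.
\end{proof}

In particular, on $\cG$ all the rates in \eqref{psi} are at most $C$. We also need a crude bound on the degrees.

\begin{lemma}\label{lem:crude}
On $\cG$, $\deg_m(l)\le L^5m/(l+1)$ for all $m\in[n^\delta,n]$ and $l\le m$.
\end{lemma}

\begin{proof}
Put $\gamma':=(1+\gamma)/2$ and $\delta':=\delta(1-\gamma')/3$. For $j\in[n^{\delta'},n]$, apply Lemmas \ref{lem:fluid} and \ref{lem:stable}(i) with starting time $\lceil j/3\rceil$, and with $\delta'/2$ in place of $\delta$. Since $\gamma$ does not depend on $\delta$, this gives $\psi_j(l)\le\gamma+o(1)$ for all $l\le j$. By \eqref{upper}, with $j_1:=l\vee\lceil n^{\delta'}\rceil$,
\[
\deg_m(l)\le2(\deg_{j_1}(l)+L^4)(m/j_1)^{\gamma'} .
\]
If $j_1=l$, this is at most $CL^4m/l$. Otherwise it is at most $Cn^{\delta'}m^{\gamma'}\le Cmn^{-2\delta'}\le m/(l+1)$.
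\end{proof}

A lower bound on the growth of a vertex can fail if that vertex lies very near a larger one. To exclude this, define
\[
\Xi_i:=\sum_{l\le n,\ l\ne i}\frac{F_n(X_i,X_l)}{(l+1)\Phi(n)} .
\]
By \eqref{mixture}, $\Exp\Xi_i\le CL$, so that
\begin{equation}\label{Xi}
\Pr[\Xi_i>L^3]\le CL^{-2}.
\end{equation}
Define the average rate over $[m,m')$, and its predicted value, by
\[
\bar\psi_m(i):=\frac1{\sqrt L}\sum_{j=m}^{m'-1}\frac{\psi_j(i)}j,\qquad
h(\theta,y):=\frac{\varphi_\lambda(\theta-y)}{2\varphi_\lambda(\theta)} .
\]

\begin{lemma}\label{lem:block}
Fix $\zeta>0$. On $\cG$ the following hold uniformly in $m=n^\theta\in[n^\delta,n]$, $y\in[0,\theta/2]$ and $i\le m$.
\begin{itemize}
\item[(i)] If $\deg_m(i)\ge n^y$, then $\bar\psi_m(i)\le h(\theta,y)+o(1)$.
\item[(ii)] If $\deg_m(i)\le n^y$, $X_i\in S_\zeta$ and $\Xi_i\le L^3$, then $\bar\psi_m(i)\ge h(\theta,y)-o(1)$.
\end{itemize}
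\end{lemma}

\begin{proof}
Take $U$ from Lemma \ref{lem:fluid}, and put
\[
\Theta(x):=\frac1{\sqrt L}\int_0^{\sqrt L}\frac{\ud\tau}{KU_\tau(x)} .
\]

(i) Let $q:=\min\{t,t'n^{-y}\}=n^{\theta-y+o(1)}$. For $m\le j<m'$ we have
\[
\psi_j(i)\le K_q(1/Ku_j)(X_i)+o(1).
\]
This is \eqref{psi} if $q=t$, and otherwise follows from \eqref{rate} and \eqref{coarse}. Hence $\bar\psi_m(i)\le K_q\Theta(X_i)+o(1)$.

Fix $x\in S$ and $\eps>0$. Let $\sigma$ be the first time, if there is one, at which $KU_\sigma(x)\le Ku^*(x)$. Before $\sigma$ we have $1/KU_\tau(x)\le1/Ku^*(x)$. Since $KU_\sigma(x)\le C$, Lemma \ref{lem:stable}(ii) gives $1/KU_\tau(x)\le1/Ku^*(x)+C\eps$ for all $\tau\ge\sigma+T_\eps+C$. In between, the integrand is bounded. As $\eps$ is arbitrary,
\[
\Theta\le1/Ku^*+o(1)\quad\text{uniformly on }S .
\]
Now (i) follows from \eqref{eq2} and \eqref{phi}.

(ii) Let $q:=tn^{-y}=n^{\theta-y+o(1)}$. By \eqref{psi} and $K\ge K_q$, we have $\bar\psi_m(i)\ge K_q\Theta(X_i)-o(1)$.

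We bound $KU_0=(1+o(1))\hat D^t_m$. Outside $B(X_i;q^{-1/d})$, the contribution of vertex $i$ to $\hat D_m^t$ is at most $Cn^yq^{1+\alpha}/(m\Phi(t))\le1$, by \eqref{diffuse}. Let $\Gamma$ be the contribution of all the other vertices. By Lemma \ref{lem:kernel}(i), Lemma \ref{lem:crude} and \eqref{phi},
\[
K\Gamma(X_i)\le C\,\Gamma(X_i)\le CL^5\,\Xi_i\,\Phi(n)/\Phi(t)\le L^9 .
\]
By Markov's inequality and \eqref{mass}, $KU_0(x)\le2L^{10}$ for all $x$ outside a set of $K_q(X_i,\cdot)$-measure $o(1)$. For such $x$, Lemma \ref{lem:stable}(ii) with $\sigma=0$ applies at all times $\tau\ge T_\eps+C\log L$. Since $\log L=o(\sqrt L)$, we get $\Theta(x)=1/Ku^*(x)+o(1)$. Now (ii) follows from the case of equality in \eqref{eq2}, and \eqref{phi}.
\end{proof}

\subsection{The degree exponents}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Fix a small $\delta>0$. We first prove (i) and (ii) for $\lambda=\infty$, where (ii) is trivial. Work on $\cG$, and suppose that $\deg_j(i)\ge n^\delta$ for some $j\le n$; then $j\ge n^\delta$. Use \eqref{rate}, \eqref{Dlower} and \eqref{mass}, with $m=j$ and $q=jn^{-\delta/2}$. They give
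\[
\psi_j(i)\le C\Phi(q)/\Phi(t)+Cn^{-\delta/2}=o(1),
\]
because $\Phi(q)/\Phi(t)\sim(q/t)^\alpha\to0$ when $\alpha L\to\infty$. Applying \eqref{upper} from the first time that the degree reaches $n^\delta$, we get $\Delta_n\le n^{\delta+o(1)}$. This proves (i).

Now let $\lambda<\infty$. For $b\in(0,1]$, let $y_b$ solve
\[
y_b'(\theta)=h(\theta,y_b(\theta))\quad(b\le\theta\le1),\qquad y_b(b)=0 .
\]
Since $0\le h\le1/2$, we have $0\le y_b(\theta)\le\theta/2$. We claim that $y_b(1)=Y_\lambda(b)$. This is clear for $\lambda=-\infty$. For real $\lambda$, the function $p:=\varphi_\lambda(y_b)$ satisfies the linear equation $p'=\frac12-p/(2\varphi_\lambda(\theta))$, which has integrating factor $\sqrt{\varphi_{-\lambda}(\theta)}$. Hence
\[
\varphi_\lambda(y_b(1))=\frac12\int_b^1\sqrt{\varphi_{-\lambda}(x)/\varphi_{-\lambda}(1)}\,\ud x,
\]
which is the claim.

For a vertex $i\le n$, put $m_0:=i\vee\lceil n^\delta\rceil$ and $m_{k+1}:=m_k'$. Let $k_*$ be the last index with $m_k\le n$. Write
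\[
m_k=n^{\theta_k},\qquad\deg_{m_k}(i)=n^{x_k},\qquad b:=\theta_0 .
\]
Then $\theta_{k+1}-\theta_k\sim L^{-1/2}$ and $b=b_i\vee\delta+o(1)$.

\emph{Upper bound.} Work on $\cG$. By \eqref{upper}, for $k\le k_*$,
\begin{equation}\label{sum}
x_{k_*}-x_k\le L^{-1/2}\sum_{l=k}^{k_*-1}\bar\psi_{m_l}(i)+o(1).
\end{equation}
Let $k\le k_*$ be the last index with $x_k\le y_b(\theta_k)+2\delta$; it exists because $x_0\le2\delta$. For $l>k$, Lemma \ref{lem:block}(i) gives $\bar\psi_{m_l}(i)\le h(\theta_l,y_b(\theta_l))+o(1)$. The term $l=k$ is bounded. The function $h$ is Lipschitz on $\{\delta\le\theta\le1,\ 0\le y\le\theta/2\}$, so the right-hand side of \eqref{sum} is at most $y_b(1)-y_b(\theta_k)+o(1)$. By \eqref{upper}, the final interval $[m_{k_*},n]$ adds $o(1)$ to the exponent. Thus, for all $i\le n$ simultaneously,
\[
\log\deg_n(i)/L\le Y_\lambda(b_i\vee\delta)+2\delta+o(1).
\]
Since $Y_\lambda$ is decreasing, taking $\delta<\eps/2$ gives (i).

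\emph{Lower bound.} Fix $i$. Apply \eqref{conc} to $\xi_{j+1}=\1\{v_{j+1}=i\}/\deg_j(i)$ on each interval $[m_k,m_{k_*}]$, with $\vartheta=L^{-1/3}$ and $x=L^{2/3}$. Here $Z$ is a sum of consecutive terms of the harmonic series, so $Z\le1+L(x_{k_*}-x_k)$. On $\cG$ we have $\Lambda\le CL$. Therefore, on $\cG$ and outside an event of probability $O(L\re^{-L^{1/3}})$,
\[
x_{k_*}-x_k\ge L^{-1/2}\sum_{l=k}^{k_*-1}\bar\psi_{m_l}(i)-o(1)\qquad\text{for all }k\le k_* .
\]
Suppose also that $X_i\in S_\zeta$ and $\Xi_i\le L^3$. Let $k\le k_*$ be the last index with $x_k\ge y_b(\theta_k)$; it exists because $y_b(\theta_0)=0$. For $l>k$, Lemma \ref{lem:block}(ii) applies with $y=y_b(\theta_l)$. Summing as before,
\[
\log\deg_n(i)/L\ge x_{k_*}\ge Y_\lambda(b_i\vee\delta)-o(1).
\]
The function $Y_\lambda$ is continuous on $[0,1]$. Taking $\delta$ small and using \eqref{Xi} gives (ii).

\emph{Consequences.} The assertion in (iii) about $\Delta_n$ follows from (i), and from (ii) with $i=0$ on letting $\zeta\downarrow0$.

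Let $\lambda<\infty$, so that $Y_\lambda$ is strictly decreasing, and let $b\in(0,1]$ and $\eta\in(0,b)$. By (i), with probability $1-O(n^{-2})$ every vertex of degree at least $n^{Y_\lambda(b)}$ has index at most $n^{b+\eta}$. For the other direction, choose $\zeta$ with $\mu(S_\zeta)\ge3/4$. With probability $1-O(n^{-2})$, at least half of the vertices $i\le n^{b-\eta}$ have $X_i\in S_\zeta$. By (ii) and Markov's inequality, with probability $1-O(L^{-2})$ at most a quarter of the vertices $i\le n^{b-\eta}$ have both $X_i\in S_\zeta$ and $\deg_n(i)<n^{Y_\lambda(b)}$. Hence
\begin{equation}\label{count}
\Pr\Big[\tfrac14n^{b-\eta}\le N_n(n^{Y_\lambda(b)})\le n^{b+\eta}+1\Big]=1-O(L^{-2}),
\end{equation}
which completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(i) and (ii)]
When $s=d$ we have $\lambda=0$, and the graphs $G_n$ belong to a single growing sequence. The error probabilities in Theorem \ref{thm:window}(i), (ii) and in \eqref{count} are summable along $n=2^k$.

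Almost surely $X_i\in S_\zeta$ for some rational $\zeta>0$. Since $Y_0(0)=1/3$, the Borel--Cantelli lemma gives (i) along $n=2^k$. It extends to all $n$ because degrees are non-decreasing.

The equation $Y_0(b)=y$ has the solution $b=(1-3y)^{2/3}$. So \eqref{count} gives (ii) along $n=2^k$, almost surely for all rational $y\in[0,1/3)$. For $2^k\le n\le2^{k+1}$,
\[
N_{2^k}(2^{(k+1)y})\le N_n(n^y)\le N_{2^{k+1}}(2^{ky}).
\]
Part (ii) follows, since $N_n(\cdot)$ is non-increasing and $(1-3y)^{2/3}$ is continuous in $y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bsrbb} P. Balister, C. Song, O. Riordan, B. Bollob\'as and A.-L. Barab\'asi, Topological phase transitions in spatial networks, arXiv:1806.10114 (2018).

\bibitem{ba} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, \emph{Science} \textbf{286} (1999) 509--512.

\bibitem{brst} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady, The degree sequence of a scale-free random graph process, \emph{Random Structures Algorithms} \textbf{18} (2001) 279--290.

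\bibitem{ffv} A.D. Flaxman, A.M. Frieze and J. Vera, A geometric preferential attachment model of networks, \emph{Internet Math.} \textbf{3} (2006) 187--205.

\bibitem{jm} E. Jacob and P. M\"orters, Spatial preferential attachment networks: power laws and clustering coefficients, \emph{Ann. Appl. Probab.} \textbf{25} (2015) 632--662.

\bibitem{j10} J. Jordan, Degree sequences of geometric preferential attachment graphs, \emph{Adv. Appl. Probab.} \textbf{42} (2010) 319--330.

\bibitem{j13} J. Jordan, Geometric preferential attachment in non-uniform metric spaces, \emph{Electron. J. Probab.} \textbf{18} (2013), no.~8, 1--15.

\bibitem{jw} J. Jordan and A.R. Wade, Phase transitions for random geometric preferential attachment graphs, \emph{Adv. Appl. Probab.} \textbf{47} (2015) 565--588.

\bibitem{ms} S.S. Manna and P. Sen, Modulated scale-free network in Euclidean space, \emph{Phys. Rev. E} \textbf{66} (2002) 066114.

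\bibitem{mori} T.F. M\'ori, The maximum degree of the Barab\'asi--Albert random tree, \emph{Combin. Probab. Comput.} \textbf{14} (2005) 339--348.

\bibitem{os} D. Ornstein and L. Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, \emph{Ann. Math. Statist.} \textbf{41} (1970) 1631--1639.

\bibitem{xs} R. Xulvi-Brunet and I.M. Sokolov, Evolving networks with disadvantaged long-range connections, \emph{Phys. Rev. E} \textbf{66} (2002) 026118.

\bibitem{yjb} S.-H. Yook, H. Jeong and A.-L. Barab\'asi, Modeling the Internet's large-scale topology, \emph{Proc. Natl. Acad. Sci. USA} \textbf{99} (2002) 13382--13386.

\end{thebibliography}

\end{document}
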